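# Plane birational involutions by adjunction

Claude

*Autonomous unpublished manuscript*

## Introduction

This note gives a short proof that the elements of order 2 of $\mathrm{Bir}\,\mathbf P^2$ fall, up to conjugacy, into three disjoint families: the De Jonquières, Geiser and Bertini involutions. The list goes back to Bertini [Be]. Its precise form, including the parameterization of the conjugacy classes, was proved by Bayle and Beauville [B-B]. They make the involution biregular, derive six kinds of minimal pairs from Mori's cone theorem, and normalize the fibred ones by elementary transformations. The other modern treatments known to me rely on the same structure theory ([dF], [D-I]) or on an analysis of the branch curves of double planes [C].

We shall see that the minimal pairs need not be classified. On a minimal pair $(S,\sigma)$, take a very ample invariant class and add the canonical class $K$ as long as the result stays effective. If the last class is non-zero, Riemann–Roch shows that it moves and that its members consist of rational curves; a change of variables then turns $\sigma$ into $(x,y)\mapsto(x,f(x)/y)$. If the last class is always zero, then $\mathrm{Pic}(S)^\sigma=\mathbf ZK$, so $K^2$ divides 2, and $\sigma$ is a Geiser or Bertini involution. The cone of curves, the study of singular fibres and the elementary transformations all disappear, and $\mathbf P^2$, $\mathbf P^1\times\mathbf P^1$ and $\mathbf F_n$ need no separate treatment. Besides basic surface theory, we use the theorems of Lüroth, Bertini and Tsen, and the double covers which define the Geiser and Bertini involutions.

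The tools are old. Adjoint systems were applied to periodic Cremona maps by Castelnuovo (see the introduction of [D-I]), and to minimal rational surfaces by Manin [M] and Iskovskikh [I]. Proposition 1.3 is a weak form of the Manin–Iskovskikh structure theorem. Its proof is modelled on Kodaira's proof of the rationality criterion ([B], ch. V), and arguments like those of 1.1 b) and 1.2 appear in [S] and [H-S]. The normal form $f(x)/y$ is classical ([D-I], §2.3). Versions of the divisibility argument in 1.5 and of the splitting of $f$ in 2.5 occur in [Bl]. From [B-B] come the fixed curve invariant, the recognition of the Geiser and Bertini involutions by their action on the Picard group, and their reconstruction from the fixed curve. The contribution of this note is to show that the weak form, which takes a few lines to prove, suffices for the whole classification.

## 1. Biregular involutions and adjoint systems

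The ground field $k$ is algebraically closed, with $\mathrm{char}\,k\ne2$. Surfaces are smooth, projective and connected. Throughout, $S$ is a rational surface and $K$ its canonical class. Thus $\chi(\mathcal O_S)=1$, and $\mathrm{Pic}(S)$ is a unimodular lattice for the intersection form. A class is *nef* if its degree on every curve is non-negative.

A *pair* $(S,\sigma)$ consists of such a surface and an automorphism of order 2. We call it *minimal* if $E\cdot\sigma E\ge1$ for every $(-1)$-curve $E$. If this fails for some $E$, then $E$ and $\sigma E$ are equal or disjoint, and contracting $E\cup\sigma E$ gives a pair with smaller Picard number. So every pair has an equivariant birational morphism onto a minimal one.

**Lemma 1.1.—** *a) Let $D\neq0$ be an effective divisor with $|K+D|=\varnothing$. Then $h^0(D)\ge D^2+2$, and each irreducible component of $D$ is a smooth rational curve.*

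*b) For every class $H$, the system $|H+nK|$ is empty for $n\gg0$.*

*Proof*: a) Serre duality gives $h^2(K+D)=h^0(-D)=0$ and $h^2(D)=h^0(K-D)\le h^0(K+D)=0$. Hence, by Riemann–Roch,
$$0=h^0(K+D)\ge 1+\tfrac12(D^2+K\cdot D),\qquad h^0(D)\ge1+\tfrac12(D^2-K\cdot D).$$
Adding these gives $h^0(D)\ge D^2+2$. A component $C$ of $D$ also satisfies $|K+C|=\varnothing$, and the first inequality for $C$ reads $p_a(C)\le0$.

b) Choose a surface $X$ with birational morphisms $\pi:X\to S$ and $X\to\mathbf P^2$. The pull-back $\ell$ of a line is nef, and $K_X-\pi^*K$ is effective, so $\pi^*K\cdot\ell\le K_X\cdot \ell=-3$. Therefore $\pi^*(H+nK)\cdot\ell<0$ for $n\gg0$. ∎

The next lemma is the only place where minimality is used.

**Lemma 1.2.—** *Let $(S,\sigma)$ be a minimal pair and $D$ an invariant nef class. If $K+D$ is effective, it is nef.*

*Proof*: Suppose that $(K+D)\cdot E<0$ for an irreducible curve $E$. Then $E^2<0$ because $K+D$ is effective, and $K\cdot E<0$ because $D$ is nef. So $E$ is a $(-1)$-curve. The divisor $E+\sigma E$ has degree $E\cdot\sigma E-1\ge0$ on each of its components, hence is nef. Since $K+D$ is effective and invariant,
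$$0\le(K+D)\cdot(E+\sigma E)=2\,(K+D)\cdot E,$$
a contradiction. ∎

**Proposition 1.3.—** *A minimal pair $(S,\sigma)$ has one of the following properties:*

(i) *there is an invariant class $D$ with $h^0(D)\ge2$ and $|K+D|=\varnothing$;*

(ii) *$-K$ is ample and $\mathrm{Pic}(S)^\sigma=\mathbf ZK$.*

*Proof*: Assume that (i) fails. Let $H$ be any very ample invariant class, for instance $A+\sigma A$ with $A$ very ample. By 1.1 b) there is an $n\ge0$ such that
$$H,\quad H+K,\quad\dots,\quad D=H+nK$$
are effective while $K+D$ is not. These classes are nef by 1.2, so $D^2\ge0$. If $D$ were non-zero, 1.1 a) would give (i). Hence $H=-nK$, and $-K$ is ample. Every invariant class is a difference of two very ample invariant classes, so it lies in $\mathbf ZK$. ∎

(1.4) We recall the classical description of the Del Pezzo surfaces of degree 1 and 2 ([D]; [K], III.3.5). Suppose that $-K$ is ample and $K^2\in\{1,2\}$. Then $S$ is the blow-up of $9-K^2$ points of $\mathbf P^2$, no three of them collinear.

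- If $K^2=2$, the system $|-K|$ makes $S$ a double plane, whose branch curve is a smooth quartic.
- If $K^2=1$, the system $|-2K|$ makes $S$ a double cover of a quadric cone in $\mathbf P^3$. The branch locus consists of the vertex and a smooth curve cut out by a cubic surface.

Conversely, each such curve is the branch curve of a unique such cover, given by an equation $w^2=P$ in $\mathbf P(1,1,1,2)$, resp. $\mathbf P(1,1,2,3)$. The covering involution $\gamma$ is the *Geiser involution* in the first case and the *Bertini involution* in the second. Since $S/\gamma$ has class group $\mathbf Z$, the group $\mathrm{Pic}(S)^\gamma$ has rank 1.

**Proposition 1.5.—** *In case* (ii) *of 1.3, $K^2$ is 2 or 1, and $\sigma$ is accordingly the Geiser or the Bertini involution.*

*Proof*: A class with an invariant non-zero multiple is itself invariant, so $K$ is primitive in $\mathrm{Pic}(S)$. By unimodularity there is a class $M$ with $M\cdot K=1$. Write $M+\sigma M=nK$ and intersect with $K$. This gives $2=nK^2$, so $K^2\in\{1,2\}$.

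Both $\sigma$ and $\gamma$ act on $\mathrm{Pic}(S)\otimes\mathbf Q$ as involutive isometries with fixed space $\mathbf QK$, hence as $-1$ on $K^\perp$. Thus $\sigma\gamma$ acts trivially on $\mathrm{Pic}(S)$ and preserves every $(-1)$-curve. It descends to an automorphism of $\mathbf P^2$ fixing 7 or 8 points, no three collinear, and is therefore the identity. ∎

## 2. Birational involutions of the plane

All involutions are assumed non-trivial. Two birational involutions of rational surfaces are called *conjugate* if a birational map carries one to the other. For involutions of $\mathbf P^2$ this is conjugacy in $\mathrm{Bir}\,\mathbf P^2$. We begin with a standard reduction.

**Lemma 2.1.—** *Every birational involution $\iota$ of $\mathbf P^2$ is conjugate to the involution of a minimal pair.*

*Proof*: The closure of the graph of $\iota$ in $\mathbf P^2\times\mathbf P^2$ is stable under the exchange of the factors, and the first projection conjugates this exchange to $\iota$. The exchange lifts to the normalization, and then to its minimal desingularization, because both are unique ([Ba], ch. 4). We obtain a pair, which we contract to a minimal one. ∎

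(2.2) Following [B-B], we call *normalized fixed curve* of an involution the disjoint union of the normalizations of the non-rational irreducible curves which it fixes pointwise. A birational map of surfaces is a composition of blow-ups and blow-downs, so it is a local isomorphism at the generic point of every non-rational curve. Conjugate involutions therefore have isomorphic normalized fixed curves.

*Examples* 2.3.— a) Through the blow-up $S\to\mathbf P^2$, the involutions of (1.4) become the Geiser and Bertini involutions of the plane. Their normalized fixed curves are the branch curves of (1.4). These are canonically embedded, hence non-hyperelliptic, and have genus 3 and 4 respectively.

b) Let $C$ be a plane curve of degree $d\ge2$, with an ordinary point of multiplicity $d-2$ at $p$ and smooth elsewhere (for $d=2$ this means $p\notin C$). A general line through $p$ meets $C$ in two points other than $p$, and has a unique involution fixing them. Together these involutions form the *De Jonquières involution of degree $d$* attached to $(C,p)$.

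The curve $C$ is irreducible. Indeed, two complementary subcurves, of degrees $d_i$ and multiplicities $m_i$ at $p$, would meet only at $p$, with intersection number $m_1m_2<d_1d_2$. The geometric genus of $C$ is $\binom{d-1}2-\binom{d-2}2=d-2$, and projection from $p$ has degree 2 on $C$. Any other fixed curve must be a line through $p$. So the normalized fixed curve is empty if $d=2$, and hyperelliptic of genus $d-2$ if $d\ge3$. Here curves of genus 1 count as hyperelliptic.

c) Let $B\subset\mathbf P^1$ be a finite set of even cardinality. Choose $f\in k(x)^*$ having odd order exactly at the points of $B$, and put
$$j_B:(x,y)\longmapsto\bigl(x,\ f(x)/y\bigr).$$
The function $f$ is unique up to a square, and replacing $y$ by $r(x)y$ multiplies $f$ by $r^2$. We may also apply a homography to $x$. Hence the conjugacy class of $j_B$ depends only on $B$ modulo $\mathrm{PGL}_2(k)$.

**Lemma 2.4.—** *In case* (i) *of 1.3, one can write $k(S)=k(x,y)$ with $\sigma x=x$.*

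*Proof*: Put $F=k(S)$. The action of $\sigma$ on the projective space $|D|$ is diagonalizable, so $|D|$ has two distinct invariant members $D_0,D_1$. Let $t$ be a function with divisor $D_1-D_0$. Then $\sigma t=\pm t$, so the algebraic closure $L$ of $k(t)$ in $F$ is stable under $\sigma$. The curve with function field $L$ is dominated by $\mathbf P^2$, hence by a line, and Lüroth's theorem gives $L=k(u)$.

Blow up $S$ so that $u$ becomes a morphism to $\mathbf P^1$. Since $k(u)$ is algebraically closed in $F$, its general fibre $\Phi$ is integral: this is Bertini's theorem for a morphism onto a curve, valid in every characteristic ([Ba], 7.3). On $\Phi$ the function $t$ takes a constant value $\lambda$. So $\Phi$ maps birationally onto a component of $D_0+\mathrm{div}(t-\lambda)\in|D|$, and $\Phi\cong\mathbf P^1$ by 1.1 a). The generic fibre $\Gamma$ is therefore a smooth conic over $L$, with function field $F$.

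We now use Tsen's theorem: over a function field in one variable over $k$, a smooth conic has a rational point, and so is a projective line ([Se], X.7).

If $\sigma$ is trivial on $L$, this gives $F=L(y)$, and we take $x=u$.

Otherwise $F=F^\sigma\otimes_{L^\sigma}L$. Let $\Gamma_0$ be the normal projective curve over $L^\sigma$ with function field $F^\sigma$. Since $L/L^\sigma$ is separable, $\Gamma_0\otimes_{L^\sigma} L$ is normal with function field $F$, hence is $\Gamma$. Thus $\Gamma_0$ is also a smooth conic, and Tsen's theorem gives $F^\sigma=L^\sigma(x)$. Then $F=L(x)$, and we take $y=u$. ∎

**Lemma 2.5.—** *a) An involution $\sigma$ of $k(x,y)$ over $k(x)$ is conjugate to some $j_B$ with $B\ne\varnothing$.*

*b) If $B$ has $2g+2\ge2$ elements, $j_B$ is conjugate to a De Jonquières involution of degree $g+2$, whose fixed curve is birational to the double cover of $\mathbf P^1$ branched along $B$.*

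*Proof*: a) The involution $\sigma$ is a homography of the projective line over $k(x)$. Take a rational point which it moves, and choose the coordinate $y$ so that this point and its image are $0$ and $\infty$. Then $\sigma y=f/y$ with $f\in k(x)^*$, that is, $\sigma=j_B$ for some $B$.

If $B$ is empty we may take $f=1$. Then $z=(y-1)/(y+1)$ satisfies $\sigma z=-z$. The functions $x'=x^2-z^2$ and $y'=x+z$ generate $k(x,y)$, and $\sigma x'=x'$, $\sigma y'=x'/y'$. So $\sigma$ is conjugate to $j_{\{0,\infty\}}$.

b) We may assume $\infty\notin B$. Split $B$ into the roots of two polynomials $a(x)$ and $b(x)$, of degrees $g$ and $g+2$, and take $f=b/a$. Then $j_B$ preserves the lines $x=\text{const}$, which pass through $p=(0:1:0)$, and fixes the curve $a(x)y^2=b(x)$. In homogeneous coordinates this curve is
$$C:\quad a(X,Z)\,Y^2=b(X,Z),$$
where the binary form $ab$ has simple roots. It has degree $g+2$, and it has multiplicity $g$ at $p$ with the distinct tangents $a=0$.

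At a singular point other than $p$, differentiating in $Y$ gives $aY=0$, hence $b=0$. Then $a\ne0$, so $Y=0$. The other two derivatives now give $b_X=b_Z=0$, which is impossible at a simple root of $b$. So $C$ is smooth away from $p$, and $j_B$ is the De Jonquières involution attached to $(C,p)$. ∎

**Theorem 2.6** ([B-B], 2.6).**—** *A birational involution of $\mathbf P^2$ is conjugate to a De Jonquières involution of some degree $d\ge2$, to a Geiser involution, or to a Bertini involution. The three cases exclude one another, and in the first one $d$ is uniquely determined.*

*Proof*: By 2.1 we may start from a minimal pair, and apply 1.3. Case (i) gives a De Jonquières involution by 2.4 and 2.5. Case (ii) gives a Geiser or Bertini involution by 1.5. By (2.2) and 2.3, the normalized fixed curve determines the type and the degree $d$. ∎

The same normal forms describe the conjugacy classes within each type.

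**Proposition 2.7** ([B-B], 2.7).**—** *Two birational involutions of $\mathbf P^2$ are conjugate if and only if their normalized fixed curves are isomorphic. The curves which occur are:*

- *the empty curve, for the De Jonquières involutions of degree 2;*
- *all hyperelliptic curves of genus $d-2$, for those of degree $d\ge3$;*
- *all non-hyperelliptic curves of genus 3, for the Geiser involutions;*
- *all non-hyperelliptic curves of genus 4 with canonical model on a quadric cone, for the Bertini involutions.*

*Proof*: Since the curve determines the type, we treat the types separately. A De Jonquières involution preserves the general line through $p$, so by 2.5 a) it is conjugate to some $j_B$ with $B\neq\varnothing$. By 2.5 b) every non-empty $B$ of even cardinality occurs, and hence so does every hyperelliptic curve.

If the normalized fixed curve is empty, $B$ has two elements, and all such sets are projectively equivalent. Otherwise the curve determines its branch set $B$ up to homography: its pencil of degree 2 is unique in genus $\ge2$, and unique up to translation in genus 1. In both cases 2.3 c) shows that the conjugacy class is determined.

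In the last two cases, the canonical embedding realizes the curve as a plane quartic, resp. as the intersection of a unique quadric cone with a cubic surface. This realization is unique up to projective equivalence. By (1.4) it comes from exactly one pair $(S,\gamma)$, up to isomorphism. ∎

## References

[Ba] L. Bădescu: *Algebraic surfaces*. Universitext, Springer (2001).

[B-B] L. Bayle, A. Beauville: *Birational involutions of $\mathbf P^2$*. Asian J. Math. **4**, 11–17 (2000).

[B] A. Beauville: *Surfaces algébriques complexes*. Astérisque **54** (1978).

[Be] E. Bertini: *Ricerche sulle trasformazioni univoche involutorie nel piano*. Annali di Mat. **8**, 244–286 (1877).

[Bl] J. Blanc: *The number of conjugacy classes of elements of the Cremona group of some given finite order*. arXiv:math/0611018.

[C] A. Calabri: *On rational and ruled double planes*. Ann. Mat. Pura Appl. **181**, 365–387 (2002).

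[dF] T. de Fernex: *On planar Cremona maps of prime order*. Nagoya Math. J. **174**, 1–28 (2004).

[D] M. Demazure: *Surfaces de Del Pezzo*. Lecture Notes in Math. **777**, 23–69, Springer (1980).

[D-I] I. Dolgachev, V. Iskovskikh: *Finite subgroups of the plane Cremona group*. arXiv:math/0610595.

[H-S] C. Haase, J. Schicho: *An inequality for adjoint rational surfaces*. arXiv:1306.3389.

[I] V. Iskovskikh: *Minimal models of rational surfaces over arbitrary fields*. Math. USSR Izv. **14**, 17–39 (1980).

[K] J. Kollár: *Rational curves on algebraic varieties*. Springer (1996).

[M] Yu. Manin: *Rational surfaces over perfect fields*. Publ. Math. IHÉS **30**, 55–113 (1966).

[S] J. Schicho: *The parametric degree of a rational surface*. arXiv:math/0506097.

[Se] J.-P. Serre: *Corps locaux*. Hermann (1962).
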